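\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\load}{\operatorname{load}}
\newcommand{\slack}{\operatorname{slack}}

\title{$(1+O(1/\log n))$-MMS Allocations of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximin share (MMS) allocations of indivisible chores among $n$ agents with additive costs. We prove that a $(1+O(1/\log n))$-MMS allocation always exists. This matches a lower bound of Feige and Grinberg, so the optimal factor for chores is $1+\Theta(1/\log n)$. The previous bound on the error was $O((\log\log n/\log n)^{1/24})$.
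\end{abstract}

\section{Introduction}

The maximin share~\cite{Budish} of an agent is the smallest cost she can secure by splitting the chores into $n$ bundles and taking the costliest one. These shares cannot always be met simultaneously~\cite{ARSW}. Let $\rho_n^*$ be the smallest factor by which they must be relaxed so that every additive instance with $n$ agents has a fair allocation.

Lin, Liu, Tao, Wu, and Zhang~\cite{LLTWZ} recently showed that $\rho_n^*$ tends to $1$, with
\[
\rho_n^*-1=O\bigl((\log\log n/\log n)^{1/24}\bigr).
\]
In the other direction, Feige and Grinberg~\cite{FGlower} proved that $\rho_n^*-1=\Omega(1/\log n)$. This leaves the following question.
\begin{quote}\centering\it
At what rate does the optimal MMS factor for chores approach $1$?
\end{quote}

\subsection{Our Results}

We show that the lower bound is the correct rate.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that every instance with $n\ge2$ agents and any number of additive chores has a $(1+C_0/\log n)$-MMS allocation. Consequently, $\rho_n^*=1+\Theta(1/\log n)$.
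\end{theorem}

Thus $2^{O(1/\eps)}$ agents suffice for a $(1+\eps)$-MMS allocation. For fixed $\eps$, the algorithmic guarantees of~\cite{LLTWZ} extend to this whole range (Corollary~\ref{cor:alg}). We do not claim a polynomial running time when $\eps$ shrinks with $n$.

\subsection{A Technical Overview}

The bound in~\cite{LLTWZ} comes from running an algorithm for goods at accuracy $\Theta(\eps^3)$. We instead work with chores directly. We keep two ideas from~\cite{LLTWZ,FGgoods}: bundles are relaxed to requests with deadlines, and a rounded fractional solution is repaired with bundles from a reference partition. The difficulty is to do this with only $2^{O(1/\eps)}$ agents.

The repair enforces exact counts on some intervals of chores. If there are $O(1/\eps)$ intervals and few of them contain cheap chores, all relevant determinants are $2^{O(1/\eps)}$. Inside the intervals we rely on slack. Our main tool (Lemma~\ref{lem:local}) says that, at all but $O(1/\eps)$ dyadic scales, a small set of bundles can be frozen while larger sets are barely disturbed.

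Two obstacles remain. First, the bundles used in the repair need recipients, and there are too few agents to find many with the same rounded costs. We show that single bundles have descriptions of about $1/\eps$ bits, and we mix small samples from several partitions to obtain a reference in which every bundle is widely accepted (Sections~\ref{sec:normal} and~\ref{sec:reference}). Second, chores that are costly for the reference agent may be very cheap for others, who then put many of them in one bundle. Such bundles inflate determinants. However, they are few compared with the chores they hold, so they are cheap to freeze. We use this to exchange some of them into the reference, which makes the offending exact constraints unnecessary (Section~\ref{sec:witness}). Section~\ref{sec:complete} then passes gradually from the reference to the uniform fractional allocation and rounds.

\subsection{Related Work}

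\paragraph{MMS Allocations for Chores.}
Guarantees valid for every $n$ include $2$~\cite{ARSW}, $4/3$~\cite{BK}, $11/9$~\cite{HL}, and $13/11$~\cite{HS}. Before~\cite{FGlower}, the best asymptotic lower bound was $1+\Omega(1/\log^2n)$, due to Ezra and Garbuz~\cite{EGlower}.

\paragraph{MMS Allocations for Goods.}
Convergence to $1$ for goods was proved independently in~\cite{LLTWZ} and~\cite{FGgoods}. The latter obtains error $O(\log\log n/\sqrt{\log n})$, and its authors announce in~\cite{FGlower} a revision with stronger bounds for goods and chores. Our exchanges are related to their block-matchings. Ordered requests were used earlier in~\cite{EGorder,FGred}.

\section{Preliminaries}

Let $N$ be the set of $n$ agents and $[m]$ the set of chores. Agent $i$ has a nonnegative additive cost $c_i$. Her share $\mu_i$ is the minimum, over partitions of $[m]$ into $n$ bundles, of the largest bundle cost. An allocation $(X_i)_{i\in N}$ is \emph{$\alpha$-MMS} if $c_i(X_i)\le\alpha\mu_i$ for all $i$.

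We write $\log$ for $\log_2$. Fix a large absolute constant $C$. Let $k$ be the power of two with $Ck\le\log n<2Ck$, and put $\eps=1/k$. Implicit constants do not depend on $C$, and $n$ is large in terms of $C$. In particular, every quantity of the form $2^{O(k\log C)}$ is at most $n^{0.001}$.

\begin{lemma}\label{lem:reduce}
It suffices to find an allocation with all costs at most $1+O(\eps)$ under the following assumption: every agent has $\eps^3<c_i(1)\le\dots\le c_i(m)\le1$ and can partition the chores into $n$ bundles of cost at most $1$.
\end{lemma}
\begin{proof}
If some $\mu_i$ is zero, give all chores to $i$. Otherwise scale each $\mu_i$ to $1$. The first two steps in the proof of~\cite[Lemma~C.2]{LLTWZ} merge chores so that every agent has a partition into $n$ bundles, each with $O(k^2)$ merged chores and cost at most $1+2\eps$. Allocations map back without any increase in cost. Add $2\eps^3$ to each cost, divide by $1+O(\eps)$, and apply the standard reduction to identical orderings~\cite{HL}.
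\end{proof}

We work under this assumption from now on, so $m\le k^3n$.

\paragraph{Claims.}
A \emph{claim} is a multiset $Q$ of positions in $[m]$. Each element is a \emph{request}, and its position is its \emph{deadline}. The cost of $Q$ is $c_i(Q)=\sum_{q\in Q}c_i(q)$. A \emph{system} is a multiset of $n$ claims with $m$ requests in total. Let $\load(z)$ count its requests with deadline at most $z$, and put $\slack(z)=z-\load(z)$. The system is \emph{feasible} if its slack is nonnegative everywhere. In that case, giving chore $r$ to the $r$-th request in deadline order allocates all chores and meets every deadline. We call the chore assigned to a request its \emph{home}.

We use four standard facts.
\begin{itemize}
\item[(T1)] Given two laminar families on a finite set and $\theta\in[0,1]$, some subset meets every member $A$ of either family in $\lfloor\theta|A|\rfloor$ or $\lceil\theta|A|\rceil$ elements. This follows from total unimodularity; see~\cite{BCKM}.
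\item[(T2)] Suppose each agent in a set $X$ owns at most $q$ points on a line. There are at most $4q$ \emph{marks} such that an interval without marks contains points of at most $|X|/4$ agents. As in~\cite{LLTWZ}, sort the points and mark every $\lceil|X|/4\rceil$-th one.
\item[(T3)] A nonnegative integer combination of vectors in $\{0,\dots,L\}^D$ can be rewritten as such a combination of at most $2D\log(4DL)$ of them~\cite{ES}.
\item[(T4)] Let $A$ be an integer matrix with $r$ columns and subdeterminants at most $K$ in absolute value. If $Ax\le b$ and $Ax\le b'$ both have integer solutions, then each integer solution of the first is within $\ell_\infty$-distance $rK(\|b-b'\|_\infty+2)$ of an integer solution of the second~\cite{CGST}.
\end{itemize}

\section{Allocation of Chores}

\subsection{Thin Cuts and Two Balancing Lemmas}

A \emph{cut set} is a subset of $\{0,\dots,m\}$ containing $0$ and $m$. Its \emph{classes} are the intervals $(s,t]$ between consecutive cuts. It is \emph{thin} for a nondecreasing function $f\colon[m]\to(0,1]$ if
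\[
\sum_{\text{classes }(s,t]}\Bigl(1+\log\frac1{f(s+1)}\Bigr)=O(k).
\]
Fix such a cut set, with $d=O(k)$ classes. The \emph{profile} of a multiset $Q$ of positions is the vector in $\mathbb Z^{d+1}$ consisting of a $1$ and the numbers of elements of $Q$ in the classes. A \emph{light vector} is plus or minus the profile of some $Q$ with $\sum_{q\in Q}f(q)\le2$.

To \emph{scale} a vector, multiply the coordinate of each class $(s,t]$ by $f(s+1)$ and divide the result by $3$. Scaled light vectors have $\ell_1$-norm at most $1$. Put $K=7^{d+1}/\prod f(s+1)=2^{O(k)}$. There are at most $K$ light vectors, and by Hadamard's inequality every matrix of light columns has subdeterminants at most $K$. By integrality and the Cauchy--Binet formula, linearly independent scaled light vectors have Gram determinant at least $K^{-2}$.

\begin{lemma}\label{lem:repair}
A multiset of light vectors with sum $\bb$ has a submultiset with sum $\bb$ and size at most $2^{O(k)}(\|\bb\|_\infty+2)$.
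\end{lemma}
\begin{proof}
Use one variable for each distinct vector, bounded between zero and its multiplicity. Apply (T4) to the zero solution for the target sum $0$. The target sum $\bb$ is feasible by assumption.
\end{proof}

\begin{lemma}\label{lem:local}
Let finitely many columns $j$ have weights $w_j>0$ and light vectors $\bv_j$ with $\sum_jw_j\bv_j=0$. All but $O(k)$ powers of two $M$ have the following property. For every set $E$ of columns of total weight at most $M$, there are $\lambda_j\in[0,1]$, equal to $1$ on $E$, such that $\sum_jw_j\lambda_j\bv_j=0$ and
\begin{equation}\label{eq:local}
\sum_jw_j\lambda_jx_j=O\bigl(\sigma\,(M\kappa/\sigma)^{1/8}\bigr)
\quad\text{whenever }0\le x_j\le\kappa\text{ and }\sum_jw_jx_j\le\sigma .
\end{equation}
\end{lemma}
\begin{proof}
Scale the vectors. Write $w(V)$ for the weight of the columns whose vectors lie in a set $V$.

\emph{Step 1: Most scales are well conditioned.}
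We use the principal partition of the weighted matroid of columns; see~\cite{Fuj}. Let $V_0$ be the span of all vectors. While $V_{r-1}\ne\{0\}$, choose a proper subspace $V_r\subset V_{r-1}$ minimizing
\[
\tau_r=w(V_{r-1}\setminus V_r)/d_r,\qquad\text{where }d_r=\dim V_{r-1}-\dim V_r .
\]
By minimality, each $V_r$ is spanned by its columns and $0<\tau_1\le\tau_2\le\cdots$. Extend a basis of $V_r$ to a basis of $V_{r-1}$, one column at a time. When the current span has codimension $h$ in $V_{r-1}$, the available columns weigh at least $h\tau_r$. Hence the sum, over all bases of $V_0$, of the product of their weights is at least $\prod_r\tau_r^{d_r}$.

For $M>0$ let $V(M)=V_r$, where $r$ is the number of $\tau$'s that are at most $M$. Put $\Sigma(M)=\sum_{\bv_j\in V(M)}w_j\bv_j\bv_j^{\top}$. By the Cauchy--Binet formula, for $M<\tau_1$ the nonzero eigenvalues of $\Sigma(M)$ have product at least $K^{-2}\prod_r\tau_r^{d_r}$. Let $A=401$ and define
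\[
F(M)=\ln\det\Bigl(I+\frac{\Sigma(M)}{AM}\Bigr),\qquad
\varphi(M)=\sum_{e}\frac{AM}{e+AM},
\]
where $e$ ranges over the nonzero eigenvalues of $\Sigma(M)$. Away from the $\tau_r$ we have $-dF/d\ln M=\dim V(M)-\varphi(M)$. The drop of $F$ caused by passing from $V_{r-1}$ to $V_r$ is at most $d_r$, because the deleted matrix has trace at most $d_r\tau_r$. Finally, $F$ vanishes for large $M$. So for every $M_0<\tau_1$,
\[
\sum_rd_r\ln\frac{\tau_r}{AM_0}-2\ln K\;\le\;F(M_0)\;\le\;\sum_rd_r\Bigl(1+\ln\frac{\tau_r}{M_0}\Bigr)-\int_{M_0}^\infty\varphi\,d\ln M .
\]
It follows that $\int_0^\infty\varphi\,d\ln M=O(k)$.

Call a power of two $M$ \emph{good} if $\Sigma(M)\succeq AM\cdot I$ on $V(M)$ and the columns outside $V(M)$ weigh at most $M$. If the first condition fails, then either some $\tau_r$ lies in $(M,2M]$, or $\varphi\ge1/2$ on $[M,2M]$. The second condition fails for at most $2(d+1)$ values, since $\sum_M M^{-1}\sum_{\tau_r\le M}d_r\tau_r\le2(d+1)$. Thus only $O(k)$ powers of two are not good.

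\emph{Step 2: A signed solution.}
Let $M$ be good and let $E$ have weight at most $M$. Let $U$ consist of the columns in $V(M)$ that are not in $E$. Then $\Sigma_U=\sum_Uw_j\bv_j\bv_j^\top\succeq400M\cdot I$ on $V(M)$. The vector $\bb=\sum_Uw_j\bv_j$ lies in $V(M)$. It has norm at most $2M$, since it is minus the weighted sum over the other columns. Put $\lambda_j=\bv_j^\top\Sigma_U^{-1}\bb$ on $U$ and $\lambda_j=1$ elsewhere. Then
\begin{equation}\label{eq:signed}
\sum_jw_j\lambda_j\bv_j=0,\qquad|\lambda_j|\le\frac1{200}\ \text{ on }U,\qquad\sum_Uw_j\lambda_j^2\le\frac M{100},\qquad\sum_jw_j\lambda_j^2\le3M.
\end{equation}

\emph{Step 3: Removing the signs.}
Call $M$ \emph{safe} if, for every $t\ge1$, at most $t/6$ of $M,2M,\dots,2^{t-1}M$ are not good. Covering the unsafe values greedily by disjoint violating ranges shows that there are $O(k)$ of them. Let $M=M_0$ be safe, and let $M_{i+1}$ be the least good value that is at least $32M_i$. Safety gives $M_i\le64^iM$.

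Obtain $\lambda^{(i)}$ from Step 2 at scale $M_i$ with the set
\[
E_i=E\cup\{j:\lambda_j^{(h)}<-4^{h-i}/2\text{ for some }h<i\}.
\]
These sets increase with $i$. By~\eqref{eq:signed}, for $i\ge1$ the weight of $E_i$ is at most $M+\sum_{h<i}16^{i-h}M_h/25\le M_i$, as required. Put $\lambda=\sum_{i\ge0}2^{-i-1}\lambda^{(i)}$. This vector is balanced, is at most $1$, and equals $1$ on $E$.

If $j$ lies in no $E_i$, all its terms are nonnegative. If $j$ first appears in $E_i$ with $i\ge1$, then
\[
\lambda_j\ge2^{-i}-\frac{2^{-i}}{200}-\sum_{h\le i-2}2^{-h-1}\cdot\frac{4^{h-i+1}}2\ge0 .
\]
Finally, Cauchy--Schwarz gives
\[
\sum_jw_j\lambda_j^{(i)}x_j\le\min\{\sigma,\sqrt{3M_i\kappa\sigma}\}\le\sigma(3\cdot64^iM\kappa/\sigma)^{1/8}.
\]
Since $64^{1/8}<2$, summing over $i$ proves~\eqref{eq:local}.
\end{proof}

\subsection{Normal Forms}\label{sec:normal}

Fix an agent $i$, and put $\xi=1/1000$. For each power of two $\delta\in[\eps^3,1/2]$, her \emph{band} $\delta$ consists of the chores with cost in $(\delta,2\delta]$. Divide this cost range into $k$ equal parts, whose chores form the \emph{fine classes}. Put $R_\delta=\lceil\delta^{-\xi}\rceil$ and $R=\max_\delta R_\delta\le2k^{0.003}$. Group the fine classes of band $\delta$ into consecutive runs of $R_\delta$, the last possibly shorter. These runs are her \emph{coarse classes}, and they define her \emph{own cuts}. Band $\delta$ has at most $2k\delta^\xi$ coarse classes, so her own cuts are thin for $c_i$. Let $p_i(z)$ be her last cut at or before $z$.

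A \emph{variant} of one of her claims is obtained by moving, in each band $\delta$, at most $\delta^{-1/10}$ deadlines to the ends of their coarse classes. A claim is a variant of itself. For a set $G\subseteq[m]$ containing $1$, let $\psi_G(z)$ be the last point of $G$ at or before $z$. We apply $\psi_G$ to a claim request by request.

\begin{lemma}\label{lem:normal}
There is an absolute constant $A_1\ge1$ for which each agent has a partition of $[m]$ into $n$ bundles, and a deadline for each chore, with the following properties. Each deadline lies at or after its chore, in the same coarse class. The deadlines of each bundle form one of her \emph{claims}.
\begin{enumerate}
\item[(N1)] Every variant of her claims costs her at most $1+A_1\eps$.
\item[(N2)] Every interval $I$ inside a coarse class of band $\delta$ has at least $|I|/R_\delta-k^6$ chores whose deadline is the end of that class.
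\item[(N3)] Apart from at most $k^2$ \emph{special} claims, her claims use only a set of $O(k\log^2k)$ \emph{regular deadlines}.
\item[(N4)] For each $G\ni1$ with $\log|G|\le\log^4k$ there is a family $\cF_G$ of at most $n^{0.01}$ claims, the same for all agents, that contains $\psi_G(Q)$ for every variant $Q$ of her claims.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:normal}. An agent \emph{accepts} a claim if it costs her at most $1+A_1\eps$. An accepted claim has fewer than $2k^3$ requests. Let $\load_i$ and $\slack_i$ refer to the system formed by the claims of agent $i$. Then $\slack_i$ vanishes at her cuts, and
\begin{equation}\label{eq:own}
\slack_i(z)\ge\max\{0,\ (z-p_i(z))/R-k^6\}.
\end{equation}
Given $G$, an agent $i\in X\subseteq N$ is \emph{popular in $X$} if every member of $\cF_G$ that she accepts is accepted by at least $n^{0.97}$ agents of $X$. A union bound over $\cF_G$ shows that all but $n^{0.98}$ agents of $X$ are popular in $X$.

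\subsection{A Reference System}\label{sec:reference}

Rounding deadlines down to $G$ makes the claims of a popular agent widely acceptable, but it consumes slack. An agent has no slack at her own cuts. We create it by mixing in samples from other agents.

\begin{lemma}\label{lem:reference}
Let $X$ be a set of at least $n/2$ agents and $G_0$ a set of at most $k$ positions. There are a set $G\supseteq G_0\cup\{1,m\}$ with $\log|G|\le\log^4k$, an agent $a\in X$, and systems $\cA$ and $\cH_0$ such that:
\begin{enumerate}
\item Every claim in $\cH_0$ is a claim of an agent who is popular in $X$.
\item The system $\cA$ consists of claims of $a$ and has load $\load_a$. For each claim, $\cH_0$ contains at least half of its copies in $\cA$.
\item The slack of $\cH_0$ at every $z\in[m]$ is at least $\slack_a(z)/2+z-\psi_G(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: Samples.}
Fix $i\in X$. By (T3), we may change the multiplicities of her nonspecial claims so that at most $k^2$ distinct ones occur, while preserving their number and their load. Call the resulting system, with the special claims retained, $\cA_i$. Let $x_Q$ be the multiplicity of $Q$ in it.

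The \emph{offset} of a position is its distance from her last cut strictly before it. Put $Y=k^{20}$. For $\Lambda\in\{Y^{3j}:1\le j\le\lceil\log^2k\rceil\}$, call a position \emph{short} if its offset is at most $\Lambda/Y$, \emph{long} if its offset exceeds $\Lambda Y^2$, and \emph{medium} otherwise. A position is medium for at most one $\Lambda$. We can therefore choose $\Lambda$ so that $O(k)$ regular deadlines and $O(k/\log^2k)$ cuts are medium.

Give each claim $Q$ weight $x_Q/\Lambda$. Discard the special claims and those with $x_Q\le\Lambda/Y$. This discards weight at most $1$, and it removes every claim with a short deadline. Confine each remaining weight between its floor and its ceiling. Move to a vertex while preserving the total weight and, for each cut or medium regular deadline $z$, the weighted number of requests in $(p,z]$, where $p$ is the last cut before $z$. Only $O(k)$ weights are fractional at this vertex. Round them down.

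The result is her \emph{sample}. It has $n/\Lambda-O(k)$ claims and at most $2Yx_Q/\Lambda$ copies of each $Q$. Its load $\nu_i$ satisfies
\begin{align}
|\nu_i(z)-\load_i(z)/\Lambda|&\le k^6&&\text{for all }z,\label{eq:s1}\\
\nu_i(z)-\nu_i(p)&\le(z-p)/\Lambda&&\text{for all cuts }p\text{ and }z\ge p.\label{eq:s2}
\end{align}
The first bound holds because each weight changed by at most one. For the second, it suffices to consider a cut or regular deadline $z$ and the last cut $p$ before it. If $z$ is short, the left side is zero. If $z$ is a cut or is medium, we only lowered the relevant count. In the remaining case $z$ is long, and~\eqref{eq:own} and~\eqref{eq:s1} apply.

\emph{Step 2: Signatures.}
For an integer shift $\beta\in[0,\Lambda Y^2)$, define the \emph{index} $\iota(z)=\lfloor(z+\beta)/\Lambda\rfloor$. Divide $\{0,\dots,m\}$ into \emph{cells} according to $\lfloor(z+\beta)/(\Lambda Y^2)\rfloor$. For a random shift, with probability $1-O(k/Y)$, every cut $p$ of a given agent satisfies
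\begin{equation}\label{eq:margin}
\iota(p+\Lambda/Y)=\iota(p),\qquad p\text{ and }p+\Lambda Y\text{ have the same cell number}.
\end{equation}
So there is a set $X'\subseteq X$ of $n/k^{O(1)}$ agents with a common $\Lambda$, a common sample size, and a common shift for which~\eqref{eq:margin} holds.

For a cut $p$ of $i\in X'$, put $D_i(p)=\iota(p)-\iota(0)-\nu_i(p)$. By~\eqref{eq:s2}, $D_i$ is nondecreasing. Its increase over a coarse class $I$ is at most $1+e_I$, where $e_I$ is the weighted number of requests in $I$ that were discarded. The discarded weight is $O(k)$, and each claim costs at most $2$. Thus the $e_I$ in band $\delta$ sum to $O(k/\delta)$, and concavity gives
\begin{equation}\label{eq:entropy}
\sum_I\log(2+e_I)\le\sum_\delta2k\delta^\xi\cdot O(\log(2/\delta))=O(k).
\end{equation}

The \emph{signature} of $i$ assigns a pair $(D,\mathcal L)$ to each cell containing one of her cuts. Here $D$ is the value of $D_i$ at her first cut in the cell. For each later cut in the cell at which $D_i$ increases, the list $\mathcal L$ records the increase and the index relative to the cell. There are at most $Y^3$ possible list entries. An increase requires a change of index, so by~\eqref{eq:margin} every listed cut is medium.

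A \emph{pattern} $\Pi$ is the restriction of a signature to some of its cells. If its values in order are $(D_1,\mathcal L_1),\dots,(D_r,\mathcal L_r)$, put $D_0=0$ and
\[
W(\Pi)=\prod_{h=1}^r100\,(1+D_h-D_{h-1})^2\,(2Y^3)^{|\mathcal L_h|}.
\]
By~\eqref{eq:entropy} and the bound on medium cuts, $W(\Pi)\le2^{O(k)}$. Let $S_\Pi$ be the set of agents in $X'$ whose signatures extend $\Pi$. Following the spread argument for sunflowers~\cite{ALWZ}, choose $\Pi$ to maximize $|S_\Pi|W(\Pi)$, and put $S=S_\Pi$. Comparison with the empty pattern gives $|S|\ge n^{0.99}$.

Call the cells of $\Pi$ \emph{core cells}. Adding another cell to $\Pi$ splits an increment into parts $e_1,e_2\ge0$, or appends a final increment. By maximality, the fraction of $S$ with a cut in that cell is at most
\[
\frac1{100}\sum_{\mathcal L}(2Y^3)^{-|\mathcal L|}\sum_{e_1}\Bigl(\frac1{1+e_1}+\frac1{1+e_2}\Bigr)^2\le\frac{2\cdot7}{100}<\frac14 .
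\]
The bound for a final increment is smaller still. In particular, the cells of $0$ and $m$ are core cells.

\emph{Step 3: Mixing the samples.}
Apply (T2) to the cells containing cuts of agents in $S$. This marks $O(k)$ cells, including all core cells. A \emph{region} is a marked cell that is not core, or a maximal run of unmarked cells. There are $T=O(k)$ regions, and at most $|S|/4$ agents of $S$ have a cut in any one of them.

Let $G$ contain $G_0$ and all chores in marked cells. In each run of unmarked cells, with first position $\alpha$, also include $\alpha$ and its successive images under $z\mapsto z+1+\lfloor(z-\alpha)/(2\Lambda R)\rfloor$ that lie in the run. Then $\log|G|=O(\log^3k)$, and $z-\psi_G(z)\le(z-\alpha)/(2\Lambda R)$ throughout the run.

Choose $a\in S$ popular in $X$. For each region choose an agent $b\in S$ who is popular in $X$ and has no cut in that region. Put $\cA=\cA_a$. Form $\cH_0$ from $\cA$ by deleting $T$ copies of the sample of $a$ and adding the samples of the $T$ chosen agents. The samples have equally many claims. They also have equally many requests, because the signature determines $D_i(m)$. Thus $\cH_0$ is a system, and the first two conclusions hold.

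By~\eqref{eq:s1}, its slack at $z$ is at least
\[
(1-T/\Lambda)\slack_a(z)+\frac1\Lambda\sum_b\slack_b(z)-2Tk^6 .
\]
Suppose that $p_b(z)$ lies in an earlier cell than $z$ for some chosen $b$. Then $z-p_b(z)\ge\Lambda Y$ by~\eqref{eq:margin}. By~\eqref{eq:own}, the slack is at least $\slack_a(z)/2+(z-p_b(z))/(2\Lambda R)$. This proves the third conclusion in every region.

It remains to consider $z$ in a core cell that contains every $p_b(z)$. Here $\psi_G(z)=z$, and the last display suffices if $\slack_a(z)\ge8Tk^6$. Otherwise~\eqref{eq:own} and~\eqref{eq:margin} show that $p_a(z)$ has the same index as $z$. For $a$ and each $b$, consider her last cut of index at most $\iota(z)$. It lies in this core cell, so the corresponding values of $D_a$ and $D_b$ all equal one number $D^*$. Now~\eqref{eq:s2} and monotonicity give
\[
\nu_b(z)\le\iota(z)-\iota(0)-D^*\le\nu_a(z).
\]
Hence the slack of $\cH_0$ at $z$ is at least $\slack_a(z)$.
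\end{proof}

\subsection{A Common Thin Cut Set}\label{sec:witness}

The cuts of $a$ are thin for $c_a$, but they need not be thin for the other agents' costs. We now obtain a cut set that works for almost all agents.

\begin{lemma}\label{lem:common}
There are a set $N'$ of at least $n-\eps n/100$ agents, a cut set $\cC^*$ that is thin for $u=\min_{i\in N'}c_i$, and a feasible system $\cH$ with the following properties. Put $\gamma=k^{-0.01}$.
\begin{enumerate}
\item Every claim of $\cH$ is accepted by at least $n^{0.97}$ agents of $N'$.
\item For every class $(s,t]$ of $\cC^*$ and $s+n^{0.63}\le z<t$, the slack of $\cH$ at $z$ is at least $\gamma(z-s)$.
\item For every class of $\cC^*$, at least $n/(2k^2)$ agents of $N'$ have no own cut strictly inside it.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this subsection.

\subsubsection{Choosing the Agents and the Cuts}

Put $N_0=N$, and let $u_j=\min_{i\in N_j}c_i$. For $0\le j<\log k$ and each band $\delta$, let $W_{j,\delta}$ consist of the $\lceil n/k^2\rceil$ agents of $N_j$ who have the most chores of cost at most $2\delta$. Obtain $N_{j+1}$ by deleting all these sets from $N_j$. Fewer than $\eps n/100$ agents are deleted overall. By construction,
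\begin{equation}\label{eq:witness}
u_{j+1}(z)\le2\delta\quad\Longrightarrow\quad c_i(z)\le2\delta\ \text{ for all }i\in W_{j,\delta}.
\end{equation}

Let $G_0$ contain every $z$ for which some $u_j$ has different bands at $z$ and $z+1$. Apply Lemma~\ref{lem:reference} with $X=N_{\log k}$, and write $\psi=\psi_G$. Let $\cC_0$ consist of the cuts of $a$ and the marks given by (T2) for the own cuts of all $n$ agents. Then $|\cC_0|=O(k)$. Since $\eps^3<u_0\le u_1\le\dots\le1$, telescoping gives some $j<\log k$ with
\begin{equation}\label{eq:telescope}
\sum_{p\in\cC_0\setminus\{m\}}\log\frac{u_{j+1}(p+1)}{u_j(p+1)}=O(k).
\end{equation}
Fix this $j$ and put $N'=N_j$, so that $u=u_j$. \emph{Zone} $\delta$ consists of the chores with $u_{j+1}(e)\in(\delta,2\delta]$. For each $\delta$ choose a \emph{witness} $g_\delta\in W_{j,\delta}$ who is popular in $N'$.

Let $A_2$ be a large absolute constant. A cut $p\notin\{0,m\}$ of $a$ is \emph{soft} for a witness $g$ if both of the following hold:
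\begin{enumerate}
\item[(i)] The two coarse classes of $a$ adjacent to $p$ lie in one band of $a$ and in one coarse class of $g$.
\item[(ii)] We have $c_g(p+1)\le c_a(p+1)^{100}/A_2$.
\end{enumerate}
The other cuts of $a$ are \emph{hard} for $g$. Apart from $O(\log k)$ cuts at the ends of the bands of $a$, each coarse class of $g$ contains $p+1$ for at most two cuts $p$ that violate (i). A cut that violates (ii) has $\log(1/c_g(p+1))=O(1+\log(1/c_a(p+1)))$. Therefore the hard cuts form a cut set that is thin for $\min\{c_a,c_g\}$.

By~\eqref{eq:witness}, each agent of $W_{j,\delta}$ has $O(k\delta^\xi)$ cuts inside zone $\delta$. Apply (T2) to obtain $O(k\delta^\xi)$ marks for this zone. Let $p\in\cC_0$ have neighbors $p^-<p<p^+$ in $\cC_0$. We \emph{drop} $p$ if all of the following hold:
\begin{itemize}
\item $(p^-,p^+]$ lies in a single zone $\delta$;
\item no mark of this zone lies strictly between $p^-$ and $p^+$;
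\item either $p$ is not a cut of $a$, or it is soft for $g_\delta$.
\end{itemize}
Let $\cC$ be the set of cuts of $\cC_0$ that are not dropped.

The first two rules retain $O(\log k)$ cuts at the ends of zones and $O(k\delta^\xi)$ cuts in zone $\delta$. By~\eqref{eq:witness}, the cuts in zone $\delta$ that violate (i) for $g_\delta$ number $O(k\delta^\xi)$, apart from the ends of the bands of $a$. Those that violate (ii) have $u_{j+1}(p+1)\ge c_a(p+1)^{100}/(2A_2)$. Hence $\cC$ is thin for $u_{j+1}$. By~\eqref{eq:telescope}, it is also thin for $u$.

Put $\cC^*=\cC\cup\psi(\cC\setminus\{0\})$. Since $G\supseteq G_0\cup\{m\}$, the values $u(\psi(p)+1)$ and $u(p+1)$ lie in the same band for $0<p<m$. So $\cC^*$ is thin for $u$ as well.

A class of $\cC$ is either a class of $\cC_0$, or lies in one zone and has no mark of that zone in its interior. In the first case at least $n/2$ agents of $N'$ have no cut in its interior. In the second case the same holds for at least half of $W_{j,\delta}$. This proves the third conclusion of Lemma~\ref{lem:common}.

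\subsubsection{Exchanging in the Witnesses}

We next create slack at the dropped cuts of $a$. Fix a witness $g$, and use her hard cuts, with $d$ classes. The columns are the $n$ bundles of $g$, with the profiles of their chores, and the distinct claims of $\cA$, with their profiles negated. Weights are multiplicities. The vectors are light for $\min\{c_a,c_g\}$. Their weighted sum is zero, because $\load_a(p)=p$ at the cuts of $a$.

A class $(s,t]$ containing a soft cut $p$ lies in one coarse class of $g$, in some band $\delta\le1/A_2$. We call $p-s$ the \emph{distance} of $p$. By (i) and (ii), a claim of $a$ has at most $4\delta^{-1/100}$ requests in this class.

Given a scale $M$, the \emph{shadow} of the class consists of its first $2o$ positions, or all of them if there are fewer. Here $o$ is the largest distance of one of its soft cuts that is at most $M\delta^{-1/20}$. If there is no such cut, the shadow is empty. Call a bundle of $g$ \emph{dense} if, for some band $\delta$, it has more than $\delta^{-1/10}$ chores in the shadows of that band. The number of dense bundles is at most
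\[
\sum_{o\le M\delta^{-1/20}}2o\,\delta^{1/10}\le2M\sum_o\min\{o/M,M/o\},
\]
where the sums range over the distances of the soft cuts. The last sum, summed over all powers of two $M$, is $O(k)$. So all but $O(k)$ scales have at most $M/2$ dense bundles. Choose such a scale $M\in[n^{0.6},n^{0.62}]$ for which Lemma~\ref{lem:local} also holds.

Let $E$ consist of the dense bundles and the bundles of $g$ that contain one of the first $M/(2d)$ positions of a class. Its weight is at most $M$, so Lemma~\ref{lem:local} gives a vector $\lambda$. For each bundle of $g$ outside $E$, move the deadlines of its chores in shadows to the ends of their coarse classes. This produces a variant of its claim.

Put $\omega=1/(100R\log k)$. Select each bundle of $g$ independently with probability $\omega(1-\lambda)$. Also select copies of the claims of $\cA$ in $\cH_0$, so that a claim with multiplicity $x_Q$ in $\cA$ has $\omega(1-\lambda_Q)x_Q$ selected copies in expectation. By Lemma~\ref{lem:reference}, this requires probability at most $2\omega$ per copy. We can therefore do it for all $3\log k$ witnesses at once, with each copy independently choosing at most one witness.

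By Hoeffding's inequality, there is an outcome in which all profile sums and all request counts used below are within $n^{0.51}$ of their means. For each witness, Lemma~\ref{lem:repair} lets us deselect at most $n^{0.52}$ items so that the selected profiles cancel exactly. Delete the selected claims of $a$ from $\cH_0$, and add the variants belonging to the selected bundles. The result is a system $\cH_1$.

Let $\Delta_g(z)$ be the change in load caused by $g$. Suppose $s\le z<t$, where $(s,t]$ is a class of her hard cuts, and put $\sigma=z-s$. Since the profiles cancel, $\Delta_g(z)$ is at most the number of added requests with chore in $(s,z]$ and deadline at most $z$, minus the number of deleted requests with deadline in $(s,z]$. Each of these two counts is within $n^{0.53}$ of its mean. There are four cases.
\begin{itemize}
\item If $\sigma\le M/(2d)$, there are no such added requests, so $\Delta_g(z)\le0$. In the other cases we assume $\sigma>M/(2d)\ge n^{0.59}$.
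\item If $z-p_a(z)\ge\sigma/2$, then~\eqref{eq:own} gives $\slack_a(z)\ge\sigma/(3R)$. Hence $\Delta_g(z)\le2\omega\sigma\le6\omega R\slack_a(z)$.
\item Otherwise $p_a(z)$ is a soft cut with distance greater than $\sigma/2$. If this distance is at most $M\delta^{-1/20}$, then $z$ lies in the shadow, and $\Delta_g(z)\le0$.
\item In the last case $\sigma>M\delta^{-1/20}$. By (N2), the added count has mean at most $\omega(\sigma-\sigma/R_\delta+k^6)$. By~\eqref{eq:local} with $\kappa=4\delta^{-1/100}$, the deleted count has mean at least
\[
\omega\bigl(\sigma-\slack_a(z)-O(\delta^{1/200})\sigma\bigr).
\]
For large $A_2$, the factor $O(\delta^{1/200})$ is at most $1/(4R_\delta)$. Thus $\Delta_g(z)\le\omega\slack_a(z)-\omega\sigma/(2R)$.
\end{itemize}

The terms involving $\slack_a(z)$ add up to at most $\slack_a(z)/4$ over all witnesses. By Lemma~\ref{lem:reference}, the slack of $\cH_1$ at $z$ is therefore $z-\psi(z)+r(z)$ with $r(z)\ge\slack_a(z)/4$. Moreover, $r(z)\ge\omega\sigma/(2R)$ whenever the last case applies to some witness.

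Now let $(s',t']$ be a class of $\cC$, and let $s'+n^{0.63}\le z<t'$. We show that
\begin{equation}\label{eq:extra}
r(z)\ge\gamma(z-s').
\end{equation}
If $z-p_a(z)\ge(z-s')/2$, this follows from~\eqref{eq:own}. Otherwise $p_a(z)$ was dropped. All cuts of $a$ in $(s',z]$ are then soft for the witness $g$ of this zone. So for $g$ we have $\sigma\ge z-s'$, and the last case applies. Since $\omega/(2R)\ge\gamma$, inequality~\eqref{eq:extra} follows.

\subsubsection{Rounding the Deadlines}

Let $\cH$ be obtained by applying $\psi$ to every claim of $\cH_1$. Each resulting claim lies in $\cF_G$ and is accepted by an agent who is popular in $N'$. This gives the first conclusion of Lemma~\ref{lem:common}.

For $z\in[m]$, let $z'$ be the last position with $\psi(z')=\psi(z)$. The load of $\cH$ at $z$ equals the load of $\cH_1$ at $z'$, which is $\psi(z)-r(z')$. Thus $\cH$ is feasible, with slack $z-\psi(z)+r(z')$ at $z$. If $(z,z']$ contains a cut of $\cC$, then $\psi(z)\in\cC^*$, and the term $z-\psi(z)$ gives the second conclusion. Otherwise the second conclusion follows from~\eqref{eq:extra} at $z'$. This proves Lemma~\ref{lem:common}.\qed

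\subsection{Completing the Allocation}\label{sec:complete}

We use the objects of Lemma~\ref{lem:common}, and let $d$ be the number of classes of $\cC^*$. In this subsection every request has a home, and profiles are computed from homes. For $z$ strictly inside a class $(s,t]$, the \emph{demand} at $z$ counts the requests with home in $(s,z]$ and deadline at most $z$. We write $\sigma=z-s$. A system is feasible if each class contains as many homes as chores and every demand is at most $\sigma$.

\paragraph{A fractional solution.}
For each $i\in N'$ and each bundle in her normal form, take two claims of weight $1/(2|N'|)$ each. One uses the deadlines of Lemma~\ref{lem:normal}. The other is the bundle itself. In both, the homes are the chores of the bundle. Call this weighted family $\mathcal X$. It has total weight $n$, and each chore is a home with total weight $1$. Its demand is at most $\sigma$. By (N2) and the third conclusion of Lemma~\ref{lem:common}, its demand is at most $(1-k^{-3})\sigma$ when $\sigma\ge n^{0.63}$.

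Every agent has average cost at most $1$ over the bundles of $i$. By Markov's inequality, she accepts claims of $i$ of total weight at least $\eps/4$. Let each agent outside $N'$ take weight $1/|N'|$ of acceptable claims from each $i\in N'$, splitting weights as needed. This is possible because $i$ loses only $(n-|N'|)/|N'|\le\eps/50$ in total. Now every agent \emph{holds} weight exactly $1$ of claims that she accepts. Moreover, for every $i\in N'$ and every agent $i'$, agent $i$ holds weight at least $\eps/8$ of claims that $i'$ accepts.

\paragraph{Passing from $\cH$ to $\mathcal X$.}
Assign homes in $\cH$ in deadline order. Its demand is at most $\sigma$, and at most $(1-\gamma)\sigma$ when $\sigma\ge n^{0.63}$. Take as columns the weighted claims of $\mathcal X$ and, with negated profiles and weight $1$, the claims of $\cH$. Each claim is accepted by an agent of $N'$, so the vectors are light for $u$. Their weighted sum is zero.

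Put $J=\lceil k^{0.02}\rceil$. Choose scales $M_1,\dots,M_J\in[n^{0.65},n^{0.68}]$ for which Lemma~\ref{lem:local} holds, with $M_{h+1}\ge k^{50}M_h$. Apply that lemma at scale $M_h$ to the columns that have a home among the first $M_h/(2d)$ positions of a class. Call the result $\lambda^{(h)}$. Define a fractional system $\mathcal Y_h$ by multiplying the weights of $\cH$ by $\lambda^{(h)}$ and those of $\mathcal X$ by $1-\lambda^{(h)}$. It has the same total profile as $\cH$. Its demand
\begin{itemize}
\item equals that of $\cH$ if $\sigma\le M_h/(2d)$;
\item is at most $(1-k^{-3}/2)\sigma$ if $\sigma\ge k^{40}M_h$, by~\eqref{eq:local} with $\kappa=2k^3$;
\item is at most $2\sigma$ in the intermediate range.
\end{itemize}

Put $\alpha_h=(\gamma/4)(1-\gamma/4)^{h-1}$ for $h<J$, and $\alpha_J=(1-\gamma/4)^{J-1}\le k^{-4}$. Let $\mathcal Y=\sum_h\alpha_h\mathcal Y_h$. A given $\sigma\ge n^{0.63}$ is intermediate for at most one $h$. If $h<J$, the later systems have total coefficient at least $3\alpha_h/\gamma$, and each has demand at most $(1-\gamma)\sigma$. Their unused capacity covers the excess $\alpha_h\sigma$ three times over. If $h=J$, the excess is at most $k^{-4}\sigma$, and the earlier systems cover it. In all cases,
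\begin{equation}\label{eq:final}
\text{the demand of }\mathcal Y\text{ is at most }(1-k^{-4})\sigma\quad\text{for }\sigma\ge n^{0.63}.
\end{equation}
Among the claims with a home in the first $n^{0.63}$ positions of a class, those of $\cH$ have weight $1$ in $\mathcal Y$, and those of $\mathcal X$ have weight $0$. By~\eqref{eq:local} with $\kappa=1$ and $\sigma=n$, the total weight of $\cH$ in $\mathcal Y$ is $O(n^{0.96})$. The weight removed from $\mathcal X$ is the same.

\paragraph{Rounding.}
Each agent independently selects at most one of the claims she holds, with probabilities given by $\mathcal Y$. Each claim of $\cH$ is selected independently with its weight in $\mathcal Y$ as the probability.

For an agent $i'$ and a claim $Q\in\cH$, an \emph{intermediary} is an agent of $N'$ who accepts $Q$ and has selected a claim that $i'$ accepts. The expected number of intermediaries is at least $\eps n^{0.97}/8-O(n^{0.96})$. By Hoeffding's inequality, we can fix an outcome in which these $n^2$ numbers, the total profile, all demands, and the number of selected claims of $\cH$ are within $n^{0.51}$ of their means.

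Apply Lemma~\ref{lem:repair} to the selected claims of $\mathcal X$ together with the unselected claims of $\cH$, the latter with negated profiles. Their sum is the error in the total profile. So we can deselect claims of $\mathcal X$ and select claims of $\cH$, at most $n^{0.52}$ in all, to make the total profile exact. For $\sigma\ge n^{0.63}$, inequality~\eqref{eq:final} absorbs all the errors. For smaller $\sigma$, the demand is still that of $\cH$. The selected claims thus form a feasible system.

This system has $O(n^{0.96})$ claims of $\cH$, and equally many agents have no claim. Pair those claims with those agents arbitrarily. For each pair $(Q,i')$ in turn, choose an intermediary who still has her selected claim and has not been used before. One exists, since only $O(n^{0.96})$ are unavailable. She takes $Q$ and passes her own claim to $i'$. Every agent now has one claim that she accepts. Assigning the chores in deadline order gives every agent cost at most $1+A_1\eps$.

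\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $n$, Section~\ref{sec:complete} and Lemma~\ref{lem:reduce} give a $(1+O(\eps))$-MMS allocation with $\eps<2C/\log n$. For the finitely many remaining values of $n$, use the $2$-MMS guarantee of~\cite{ARSW} and increase $C_0$. The matching lower bound is~\cite[Corollary~1.1]{FGlower}.
\end{proof}

\begin{corollary}\label{cor:alg}
There is an absolute constant $C_1$ such that, for every fixed $\eta\in(0,1)$ and all $n\ge2^{C_1/\eta}$, a $(1+\eta)$-MMS allocation of chores can be computed in polynomial time. This can also be done using $O(n^2\log m/\eta+n^8/\eta^6)$ bundle comparisons in place of explicit costs.
\end{corollary}
\begin{proof}
If $n$ exceeds the threshold in~\cite[Theorem~C.1]{LLTWZ}, use that algorithm. Otherwise $n$ is bounded in terms of $\eta$. Compute approximate MMS partitions by~\cite{HSh} and compress the instance to $O(n/\eta)$ chores by~\cite[Lemma~A.1]{LLTWZ}, losing a small constant times $\eta$. Exhaustive search finds the allocation promised by Theorem~\ref{thm:main}. The comparison algorithm in~\cite[Appendix~C.2]{LLTWZ} uses the algorithm for explicit costs as a black box at accuracy $\Theta(\eta)$, so it extends as well.
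\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:normal}}\label{app:normal}

Fix an agent, and start from her partition into bundles of cost at most $1$. Write $k_B$ for the number of chores of bundle $B$ in the band under discussion.

\paragraph{Step 1: Chores of cost at most $\eps$.}
Call these chores \emph{sand}. They form a prefix of $[m]$. Deal them out again in order, giving each bundle consecutive chores until it regains its former sand cost or the sand runs out. Each cost rises by at most $\eps$. A bundle is \emph{special} if its sand meets more than one fine class. There are at most $3k\log k$ special bundles, and they contain at most $k^5$ sand chores.

\paragraph{Step 2: Tiny bands.}
Call a band $\delta=\ell\eps$ \emph{tiny} if $1\le\ell\le k^{1/4}$. In such a band $k_B\le k/\ell$. We rearrange it so that few chores of any bundle need a precisely specified deadline.

Split its $k$ fine classes into $\ell^2$ \emph{blocks} of $2^L=k/\ell^2$ consecutive classes. Let $m_t$ be the size of fine class $t$. Put
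\[
s_t=\max_{t'}\frac{m_{t'}}{(1+t-t')^4},
\]
where $t'\le t$ ranges over the same block, and choose a maximizer as the \emph{parent} of $t$. Since $1+t-t''\le(1+t-t')(1+t'-t'')$ for $t''\le t'\le t$, we have
\begin{equation}\label{eq:smooth}
s_{t'}\le(1+t-t')^4s_t\quad\text{for }t'\le t\text{ in one block}.
\end{equation}
In particular, every parent $t'$ has $s_{t'}=m_{t'}$.

For a chore $e$ in class $t$, let $y(e)$ count the chores from $e$ to the end of the class, inclusive. The \emph{depth} of $e$ is $\log(s_t/y(e))\ge0$. Call $e$ \emph{shallow} if its depth is less than $4$, and \emph{deep} otherwise. If $e$ is deep and $t'$ is the parent of $t$, put $r=1+t-t'$. The \emph{level} of $e$ is
\[
\min\Bigl\{L,\ \bigl\lfloor\log\bigl(r\sqrt{s_t/y(e)}\bigr)\bigr\rfloor-1\Bigr\}\ge1 .
\]
For $1\le h\le L$, the number of deep chores with parent $t'$ and level at least $h$ is at most
\[
\sum_{r\ge1}\frac{m_{t'}}{r^2\,4^{h+1}}\le4^{-h}\,\frac{m_{t'}}2 .
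\]
At least half of the chores in a parent class are shallow.

For each $h$, use (T1) to choose a set $V_h$ of shallow chores. It takes a $4^{-h}$ fraction, up to rounding, of the shallow chores of each fine class and of each bundle. Process the deep chores by decreasing level. Match each chore of level $h$ to an unused member of $V_h$ in its parent class, which the preceding count permits. Swap the owners of each matched pair.

Afterwards $B$ has at most $\lceil4^{-h}k_B\rceil$ chores of level $h$. Receiving one of them raises its cost by at most $2^{h+2}\eps\delta$. Receiving a shallow chore raises its cost by at most $\eps\delta$. The total increase in this band is $O(k_B\eps\delta+\eps/\ell)$, and these bounds sum to $O(\eps)$ over the tiny bands. Moreover, $B$ has at most one chore of level $L$ in the band, since $4^L\ge k$. A chore of level $h<L$ has depth below $2h+4$. Hence the depths of the chores of $B$ in the band, other than a chore of level $L$, sum to $O(k/\ell)$.

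\paragraph{Step 3: Deadlines.}
Each sand chore of a special bundle is its own deadline. A chore $e$ in a tiny band, unless it has level $L$, gets as deadline the last multiple of $2^{\lfloor\log y(e)\rfloor}$ in its fine class. This lies at or after $e$. Every other chore gets the end of its fine class. The total cost increase per bundle is $O(\eps)$. Each tiny fine class contains $O(\log k)$ deadlines, because the depths involved are $O(\log k)$.

In each band $\delta$, exclude the sand of special bundles, and apply (T1) with $\theta=1/R_\delta$ to the prefixes of the coarse classes and to the bundles. \emph{Push} the deadlines of the chosen chores to the ends of their coarse classes. This gives (N2) and (N3). A push costs at most $R_\delta\eps\delta$. Even in a variant, the total cost of the pushes in a bundle is at most
\[
\sum_\delta\bigl(k_B/R_\delta+1+\delta^{-1/10}\bigr)R_\delta\,\eps\delta=O(\eps).
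\]
This proves (N1).

\paragraph{Step 4: Encoding.}
To prove (N4), we describe $\psi_G(Q)$ by $O(k\log C)$ bits, using a decoder that knows $G$ but not the agent. An integer $x$ takes $O(\log(2+|x|))$ bits.

A variant differs from its claim in $O(k^{0.3})$ deadlines. Outside the sand, a claim has at most $k^{3/4}$ requests in bands that are not tiny, $O(k^{1-\xi})$ pushed requests, and $O(\log k)$ requests of level $L$. We write all these rounded deadlines and changes explicitly as points of $G$, using $o(k)$ bits.

The sand of a nonspecial claim uses at most two deadlines, which we write with their multiplicities. The sand of a special claim is an interval. Its image under $\psi_G$ is determined by its length, the image of its first point, and the number of its points with that image. So the sand takes $O(\log^4k)$ bits.

It remains to describe the other deadlines in a tiny band. For each nonempty block, with first position $\alpha$, write $\psi_G(\alpha)$, the number of these deadlines with that image, and the number of the remaining ones. There are $O(\sqrt k)$ blocks over all tiny bands, so this takes $o(k)$ bits.

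The remaining deadlines in the block lie at or after the successor $q_0$ of $\psi_G(\alpha)$ in $G$. List them as $q_1\le q_2\le\cdots$. Let $t_h$ be the fine class of $q_h$, and put $r_h=1+t_h-t_{h-1}$. For $h\ge1$, let $\theta_h$ be the depth of the corresponding chore, and let $2^{e_h}$ be the power of two used in Step 3. Put $e_0=0$. We specify $q_h$ exactly by the two integers
\[
e_h-e_{h-1}\qquad\text{and}\qquad q_h/2^{e_h}-\lfloor q_{h-1}/2^{e_h}\rfloor .
\]
By~\eqref{eq:smooth}, $q_h-q_{h-1}\le r_h^5s_{t_h}$, so the second integer takes $O(1+\log r_h+\theta_h)$ bits. Inequality~\eqref{eq:smooth} also gives $e_{h-1}-e_h\le4\log r_h+\theta_h+1$.

Over the whole band there are at most $k/\ell$ terms, with $\sum r_h\le2k$ and $\sum\theta_h=O(k/\ell)$. Within a block, the total increase of $e_h$ exceeds its total decrease by at most $\log m=O(Ck)$. Hence $\sum|e_h-e_{h-1}|=O(C\ell^2k)$ over the band. By concavity of the logarithm, the band takes $O((k/\ell)\log(C\ell))$ bits. Summing over the powers of two $\ell$ gives $O(k\log C)$ bits.

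Let $\cF_G$ be the family of claims that have such a description. Then $|\cF_G|\le2^{O(k\log C)}\le n^{0.01}$, which proves (N4).\qed

\end{document}
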